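# Riemannian desingularization of Lie groupoids without properness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posthuma, Tang and Wang proved that a proper Riemannian groupoid can be blown up to a regular Riemannian groupoid, with Gromov–Hausdorff close orbit space if the base is compact. We replace properness by a condition that holds for all proper and for all complete Riemannian groupoids, and we remove compactness. We also prove convergence on every level of the nerve. This answers their question whether proper Riemannian groupoids are limits of regular ones. The new metric is given by an explicit formula that needs no Haar system.

## 1. Introduction

Manifolds are Hausdorff and second countable. Submanifolds may have components of different dimensions.

Let $G\rightrightarrows M$ be a Lie groupoid. Level $k$ of its nerve is the manifold $G_k$ of families $(g_{ij}:x_j\to x_i)_{0\le i,j\le k}$ with $g_{ij}g_{jl}=g_{il}$. Thus $G_0=M$ and $G_1=G$. Each injection $\{0,\dots,l\}\to\{0,\dots,k\}$ gives a surjective submersion $G_k\to G_l$, which we call a *face map*. Examples are the permutations and the vertex maps $v_i:G_k\to M$.

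A *simplicial metric* is a sequence of metrics $\eta_k$ on $G_k$ for which all face maps are Riemannian submersions [dHF, PTW]. The pair $(G,\eta)$ is a *Riemannian groupoid*. It is *complete* if $\eta_1$ is complete. A *Riemannian Morita equivalence* is a principal bibundle with a metric for which both moment maps are Riemannian submersions.

A *chain* in $M$ is a finite sequence of paths, each starting in the orbit where the previous one ends. The infimum of the lengths of chains defines a pseudometric on $M/G$. Distances may be infinite. A map $\pi$ is *$\varepsilon$-isometric* on a set if all $y,y'$ in that set satisfy
$$d(\pi y,\pi y')\le d(y,y')\le d(\pi y,\pi y')+\varepsilon .$$
A surjective $\varepsilon$-isometric map bounds the Gromov–Hausdorff distance by $\varepsilon$.

### Known results

Posthuma, Tang and Wang [PTW, Theorems 1.1, 1.2] desingularize every **proper** Riemannian groupoid by blow-ups, compatibly with Riemannian Morita equivalence. Each blow-down is an isometry outside a neighbourhood of the exceptional divisor, and a Riemannian submersion on the divisor. If $M$ is **compact**, the orbit spaces can be made arbitrarily close. In [PTW, §7.1] they ask whether the groupoid itself is a Gromov–Hausdorff limit of regular proper Riemannian groupoids, and they ask for a definition of such a limit. Their metric is obtained by averaging over a proper Haar system. I know of no stronger result for groupoids.

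For singular Riemannian foliations, Alexandrino [A], extending work of Molino, constructed desingularizations. He proved closeness of the leaf spaces when the leaves are closed and the leaf space is compact. Caramello and dos Santos [CS] strengthened this estimate to control distances in the ambient manifold and to allow non-closed leaves. Lytchak [L] showed that the transverse geometry can be preserved exactly only in the infinitesimally polar case. These results give no metric on arrows or on the nerve. Zhang's recent structure theory [Z] allows non-proper Riemannian groupoids, but assumes that they are regular.

### New results

**Definition.** $(G,\eta)$ is *relatively complete* if a path $\gamma:[0,1)\to G$ of finite length has a limit whenever $s\circ\gamma$ and $t\circ\gamma$ have limits.

This class contains all proper Riemannian groupoids and all complete Riemannian groupoids. It is closed under restriction to open subsets of $M$.

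For example, let any Lie group $H$ act isometrically on a complete manifold $M$, and give $H$ a right-invariant metric. The quotient metrics on $(H^{k+1}\times M)/H$ make $H\ltimes M$ a complete Riemannian groupoid, whether or not the action is proper.

Let $\Sigma\subset M$ be the closed set of points near which the orbit dimension is not constant. The groupoid is *regular* if $\Sigma=\emptyset$. Blow up the union of the orbits of least dimension in $\Sigma$, and repeat. Proposition 3.3 shows that for every Riemannian groupoid this process is well defined and ends with a regular groupoid. We call the result $\pi:\widehat G\to G$ the *canonical desingularization*.

**Theorem A.** *Let $(G,\eta)$ be relatively complete. Fix $\varepsilon>0$, a saturated open set $W\supset\Sigma$, an integer $k_0$, and compact sets $K_k\subset G_k$ for $k\le k_0$. Then $\widehat G\rightrightarrows\widehat M$ has a simplicial metric $\widehat\eta$ with the following properties.*

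**(a)** *Every $\pi_k:\widehat G_k\to G_k$ is $1$-Lipschitz, and $\widehat\eta_k=\pi_k^*\eta_k$ over $M\setminus W$. The metric $\widehat\eta$ is relatively complete, and it is complete if $\eta$ is.*

**(b)** *The map $\widehat M/\widehat G\to M/G$ is $\varepsilon$-isometric on the whole orbit space.*

**(c)** *For $k\le k_0$, the map $\pi_k$ is $\varepsilon$-isometric on $\pi_k^{-1}(K_k)$. If $s:G\to M$ is proper, it is $\varepsilon$-isometric on all of $\widehat G_k$.*

**(d)** *If $G$ is proper, one can also arrange that each blow-down restricts, on every level, to a Riemannian submersion from the exceptional divisor to the centre.*

**(e)** *Given a Riemannian Morita equivalence between two such groupoids, the two metrics can be chosen so that it lifts to a Riemannian Morita equivalence of the desingularizations.*

Say that Riemannian groupoids $G^j$ *converge* to $G$ if there are surjective groupoid morphisms $G^j\to G$ which are $o(1)$-isometric on the orbit space and on each level of the nerve. Thus every level converges in the Gromov–Hausdorff sense, and the approximating maps commute exactly with all structure maps. The convergence is *local* if, on the nerve, we require this only over compact subsets of $G_k$.

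**Corollary B.**

1. *Every proper Riemannian groupoid with compact base is a limit of regular proper Riemannian groupoids with compact base. Every source-proper one is a limit of regular source-proper ones.*
2. *Every relatively complete Riemannian groupoid $G$ is a local limit of regular ones, which are proper if $G$ is proper and complete if $G$ is complete. In the complete case every level converges in the pointed Gromov–Hausdorff sense.*
3. *The orbit space of every proper Riemannian groupoid, compact or not, is an unpointed Gromov–Hausdorff limit of Riemannian orbifolds.*

Section 8 shows that the hypotheses cannot simply be dropped. Without relative completeness, $\widehat G$ may have no simplicial metric at all. For complete non-proper groupoids, both (d) and the global form of (c) can fail. I do not know whether the global form of (c) holds for all complete proper groupoids.

The idea is to work with the dual metrics $q_k$, for which being simplicial is a linear condition. We split $q=q^\perp+q^\top$ into its parts normal and tangent to the orbits. These parts are discontinuous. We find simplicial lower bounds $Q^\perp\le q^\perp$ and $Q^\top\le q^\top$ that are smooth on the blow-up, and we set
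$$\tilde q=\chi q+(1-\chi)(Q^\perp+Q^\top).$$
Here $\chi$ is invariant and vanishes to second order on the centre. The inequality in Lemma 2.1 takes the place of Haar averaging.

## 2. Simplicial coforms

A *coform* on a manifold $Y$ is a smooth field of nonnegative quadratic forms on $T^*Y$. A sequence of coforms $B_k$ on $G_k$ is *simplicial* if $B_k(\phi^*\xi)=B_l(\xi)$ for every face map $\phi:G_k\to G_l$. Simplicial metrics correspond by duality to positive definite simplicial coforms. We write $q$ for the dual of $\eta$.

A covariant tensor $\beta$ on an open set $U\subset M$ is *basic* if $s^*\beta=t^*\beta$ on $G|_U$. Basic functions are called *invariant*. A basic tensor extends uniquely to a basic tensor on the saturation $GU$, since $s^*\beta$ descends along $t:s^{-1}(U)\to GU$. Its pullback $v_i^*\beta$ does not depend on $i$, and we denote it again by $\beta$. Simplicial coforms are closed under sums and under multiplication by nonnegative invariant functions.

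Let $A=\ker ds|_M$ be the Lie algebroid, with anchor $\rho$, and let $O_x$ be the orbit of $x$. An arrow $g$ with source $x_i$ acts on $z\in G_k$ at the $i$-th vertex: the simplex $g\cdot_i z$ has $gg_{ij}$ and $g_{ji}g^{-1}$ in place of $g_{ij}$ and $g_{ji}$, for $j\ne i$. Differentiating gives
$$\rho_i:A_{x_i}\to T_zG_k .$$
A face map kills $\rho_i$ if it forgets the vertex $i$. Otherwise it sends $\rho_i$ to the corresponding $\rho_j$. The images of the $\rho_j$ with $j\neq i$ span $\ker dv_i$. Hence, for every $i$,
$$F_z:=\sum_j\operatorname{im}\rho_j=dv_i^{-1}(T_{x_i}O_{x_i}).$$

Put $\nu_z=F_z^\perp$. Face maps send $\nu$ isometrically onto $\nu$. Write $\|\xi\|_D$ for the norm of the restriction of a covector to a subspace $D$, and put
$$q^\top(\xi)=\|\xi\|_F^2,\qquad q^\perp(\xi)=\|\xi\|_\nu^2 .$$

**Lemma 2.1.** *Let $\mathrm{pr}:T_{1_x}G\to A_x$ be the projection along $T_xM$. Define a positive definite form on $A^*$ by $a(\alpha)=\frac14q_1(\mathrm{pr}^*\alpha)$. Then*
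$$L_k(\xi)=\sum_{i=0}^k a(\rho_i^*\xi)$$
*is a simplicial coform, and $L_k\le q_k^\top$ on all of $G_k$, for every $k$.*

*Proof.* The behaviour of the $\rho_i$ under face maps shows that $L$ is simplicial. Since $L_k(\xi)$ depends only on $\xi|_F$, it suffices to prove $L_k\le q_k$.

Let $\xi\in T_z^*G_k$. Label the vertices of $G_{2k+1}$ by $\{0,\dots,k\}\times\{0,1\}$. Let $\hat z\in G_{2k+1}$ be obtained by doubling each vertex of $z$, joining the two copies by a unit arrow.

For $\sigma\in\{0,1\}^{k+1}$, let $\phi_\sigma:G_{2k+1}\to G_k$ be the face map that keeps the vertices $(i,\sigma_i)$. Then $\phi_\sigma(\hat z)=z$. So each covector $\xi_\sigma=\phi_\sigma^*\xi$ at $\hat z$ has squared norm $q_k(\xi)$.

Let $\gamma_i:G_{2k+1}\to G$ be the face map giving the arrow from $(i,0)$ to $(i,1)$. If $\sigma'$ is obtained from $\sigma$ by changing $\sigma_i$ from $0$ to $1$, then $\phi_{\sigma'}=\gamma_i\cdot_i\phi_\sigma$. Since $\gamma_i(\hat z)$ is a unit, differentiation at $\hat z$ gives
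$$d\phi_{\sigma'}=d\phi_\sigma+\rho_i\circ\mathrm{pr}\circ d\gamma_i .$$
Consequently
$$\xi_\sigma=\xi_{(0,\dots,0)}+\sum_i\sigma_i\delta_i,\qquad \delta_i=\gamma_i^*\mathrm{pr}^*\rho_i^*\xi,\qquad |\delta_i|^2=4a(\rho_i^*\xi).$$
Thus the $\xi_\sigma$ are the vertices of a parallelepiped. Let $\bar\xi$ be its centre. Averaging $|\xi_\sigma|^2$ over $\sigma$ cancels all cross terms, and gives
$$q_k(\xi)=|\bar\xi|^2+\tfrac14\sum_i|\delta_i|^2\ge L_k(\xi).\qquad\square$$

## 3. The canonical desingularization

For $g:x\to y$ and $w\in\nu_x$, let $w^g\in\nu_g$ be the vector with $ds(w^g)=w$, and put $gw=dt(w^g)\in\nu_y$. This is the normal representation, and it is orthogonal.

For a Riemannian submersion, a geodesic that is orthogonal to a fibre at one time remains so, and it projects to a geodesic [O]. Now $\nu_g=(\ker ds+\ker dt)^\perp$. So the geodesic $\exp(\tau w^g)$ stays tangent to $\nu$ for as long as it exists, and
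$$s(\exp\tau w^g)=\exp\tau w,\qquad t(\exp\tau w^g)=\exp(\tau\, gw).\tag{1}$$

**Lemma 3.1 (transport).** *Let $G$ be relatively complete. If $\exp w$ and $\exp gw$ are defined, then $\exp w^g$ is defined and is an arrow between them. A geodesic of $M$ that is tangent to $\nu$ at one time is tangent to $\nu$ at all times.*

*Proof.* Suppose that $\exp(\tau w^g)$ is defined on $[0,b)$ with $b\le1$. By (1) and relative completeness it has a limit at $b$, so it extends past $b$. For the second assertion take $g$ to be a unit. $\square$

We call geodesics tangent to $\nu$ *horizontal*. The next lemma is the groupoid form of Molino's stratification [M]. It needs no completeness. Let $\mathfrak g_x$ be the isotropy Lie algebra at $x$.

**Lemma 3.2.** *The set $M^j=\{x:\dim O_x=j\}$ is an embedded submanifold, and $T_xM^j=T_xO_x\oplus\nu_x^{\mathfrak g_x}$.*

*Proof.* Let $x\in M^j$, and let $O'$ be a small embedded open piece of $O_x$ around $x$. Both $O'$ and $s^{-1}(O')$ have normal bundle $\nu$. Their normal exponential maps are diffeomorphisms near the zero vectors at $x$ and $1_x$.

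Take $y\in O'$ near $x$ and a small $w\in\nu_y$. Near $1_y$, the map $g\mapsto\exp w^g$ is an immersion $s^{-1}(y)\to s^{-1}(\exp w)$, hence a local diffeomorphism. By (1), its composition with $t$ is $g\mapsto\exp gw$. So $\dim O_{\exp w}$ is the rank of $g\mapsto gw$, that is,
$$\dim O_{\exp w}=j+\dim(\mathfrak g_yw).$$
Near $x$, the set $M^j$ is therefore the image under $\exp$ of $\bigcup_y\nu_y^{\mathfrak g_y}$. This is a smooth subbundle over $O'$, because it is invariant under the transitive groupoid $G|_{O_x}$. $\square$

Let $S\subset M$ be a closed saturated submanifold of positive codimension, and let $\pi:\tilde M\to M$ be its real projective blow-up. For a submersion $Y\to M$, the blow-up of $Y$ along the preimage of $S$ is $Y\times_M\tilde M$. Applying this to $s$ and to $t$ gives an action of $G$ on $\tilde M$; the axioms hold by density. On $E=\mathbb P(NS)$ the action is $g[w]=[gw]$.

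Put $\tilde G=G\ltimes\tilde M$. Then $\tilde G_k$ is the blow-up of $G_k$ along $S_k=v_0^{-1}(S)$, and we write $E_k$ for its exceptional divisor. This is the construction of [DS, PTW]. The maps $\pi_k$ are proper and surjective. If $G$ is proper or source-proper, so is $\tilde G$.

**Proposition 3.3.** *Let $G$ be a Riemannian groupoid with $\Sigma\neq\emptyset$, and let $j$ be the least orbit dimension on $\Sigma$. Then $S=\Sigma\cap M^j$ is a closed saturated submanifold of codimension at least $2$, and all orbits in $E$ have dimension greater than $j$.*

*The procedure can be iterated, and it gives a regular groupoid after at most $\dim M$ steps. All centres lie over $\Sigma$.*

*Proof.* The orbit dimension is lower semicontinuous, so $S$ is closed. By Lemma 3.2, $S$ is the union of the components of $M^j$ of positive codimension, and $N_xS$ is the orthogonal complement of $\nu_x^{\mathfrak g_x}$ in $\nu_x$.

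A skew-symmetric operator that preserves a line kills it. Hence $\mathfrak g_x$ preserves no line in $N_xS$. It follows that $\dim N_xS\ge2$, and that every isotropy orbit in $\mathbb P(N_xS)$ has positive dimension. Thus the orbits in $E$ have dimension greater than $j$.

The singular set of $\tilde G$ lies over $\Sigma$, so the least orbit dimension on it exceeds $j$. For relatively complete $G$, Proposition 5.2 makes $\tilde G$ a relatively complete Riemannian groupoid, and we can iterate.

For a general Riemannian groupoid, the assertions about the later centres are local on $M$ and depend only on the orbit distribution. By the proof of Lemma 3.2, this distribution is locally that of a product of an open set of $O_x$, as a single orbit, with the orthogonal action of the isotropy group on $\nu_x$. That model is the orbit distribution of a relatively complete Riemannian groupoid, so the previous case applies. $\square$

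The last paragraph of this proof is not used in the proof of Theorem A. From here through Section 7, $G$ is relatively complete.

## 4. Collars and invariant partitions of unity

In this section $S$ is any embedded saturated submanifold on which the orbit dimension is constant. With the induced metrics, $G|_S$ is a regular, relatively complete Riemannian groupoid.

For $w\in TS$, let $\beta_S(w)$ be the squared norm of its $\nu$-component. This tensor is smooth. It is basic for $G|_S$, because $ds$ and $dt$ preserve the splitting $F\oplus\nu$ and are isometric on $\nu$. In particular, the orbits define a Riemannian foliation of $S$.

Fix $x\in S$. Choose $R>0$ so small that $\overline B(x,4R)$ is compact and $\exp$ is an open embedding on
$$\{w\in N_yS:\ y\in S\cap B(x,4R),\ |w|<R\}.$$
Let $S'\subset S\cap B(x,R)$ be an open neighbourhood of $x$ in $S$. Define the tube
$$U=\{\exp w:\ w\in NS|_{S'},\ |w|<R\}\subset B(x,2R).$$
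Let $r(\exp w)=|w|$, and let $p:U\to S'$ be the foot point map.

**Lemma 4.1.** *The function $r$ is invariant under $G|_U$. There is a smooth map $\bar p:G|_U\to G|_{S'}$ with $s\bar p=ps$ and $t\bar p=pt$.*

*Proof.* Let $g:y\to y'$ lie in $G|_U$, and put $w=-\frac12\nabla r^2(y)$. The geodesic $\exp\tau w$ runs from $y$ to $p(y)$ and meets $S$ orthogonally. Since $NS\subset\nu$, it is horizontal.

The geodesic $\exp(\tau\,gw)$ has speed less than $R$, so it exists on $[0,1]$ and stays in $B(x,3R)$. By Lemma 3.1, the arrow $\bar p(g)=\exp w^g$ is defined. It depends smoothly on $g$, since $w^g=-\frac12\nabla(r^2\circ s)$.

The geodesic $\exp\tau w^g$ is orthogonal to the fibres of $s$, so it meets $s^{-1}(S)=t^{-1}(S)$ orthogonally at time $1$. Hence its $t$-projection meets $S$ orthogonally at time $1$. By the choice of $R$, this projection is the normal geodesic from $y'$ to $p(y')$. Thus $r(y')=r(y)$ and $t\bar p(g)=p(y')$. $\square$

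A *collar* is a triple $(V,r,\beta)$ of the following kind. The set $V$ is open and saturated. The function $r\ge0$ on $V$ is invariant, with $r^2$ smooth. The symmetric tensor $\beta\ge0$ on $V$ is basic and has locally constant rank. We require:

- **(C1)** $r^{-1}(0)=S\cap V$, and near this set $r$ is the radial function of the normal exponential map of $S$.
- **(C2)** Off $S$, the gradient $\nabla r$ is a unit vector in $\ker\beta$.
- **(C3)** Along $S\cap V$, we have $(\ker\beta)^\perp=\nu\cap TS$.

We will use the following observation several times. Pull back $S$, $F$, $r$ and $\beta$ by a surjective Riemannian submersion. Then (C1)–(C3) hold upstairs if and only if they hold downstairs. Indeed, the normal geodesics, the gradient and the spaces $(\ker\beta)^\perp$ and $\nu\cap TS$ upstairs are the horizontal lifts of those downstairs. In particular, a collar satisfies (C1)–(C3) on every $G_k$.

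**Lemma 4.2.** *Every point of $S$ lies in a collar.*

*Proof.* On the tube $U$, the function $r$ and the tensor $\beta=p^*\beta_S$ satisfy (C1)–(C3). By Lemma 4.1, $r$ is invariant and
$$s^*\beta=\bar p^*s^*\beta_S=\bar p^*t^*\beta_S=t^*\beta .$$
Extend $r^2$ and $\beta$ to $V=GU$. Apply the observation to $s:s^{-1}(U)\to U$ and to $t:s^{-1}(U)\to V$. $\square$

Fix a smooth nondecreasing function $\kappa:[0,\infty)\to[0,1]$ with $\kappa(u)=u$ near $0$ and $\kappa=1$ on $[1,\infty)$. Put $\bar\kappa=1-\kappa$.

**Lemma 4.3.** *Every cover of $M$ by saturated open sets has a subordinate locally finite partition of unity $(\mu_n)_{n\ge1}$ consisting of smooth invariant functions. There is also a smooth invariant function $h\ge1$ such that each set $\{h\le c\}$ is the saturation of a compact set.*

*Proof.* **Step 1.** *If $K$ is compact and $U\supset K$ is open, then $\overline{GK}\subset GU$.*

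Let $z_n\to z$, with arrows $z_n\to y_n\in K$. We may assume $y_n\to y\in K$. The closed set $Z=\overline{O_z}$ is saturated, because $s$ and $t$ are open.

For large $n$ there is a shortest geodesic from $z_n$ to $Z$, and its length tends to $0$. It is orthogonal to the orbit through its endpoint, so it is horizontal. Transport it to $y_n$ by Lemma 3.1. This gives $d(y_n,Z)\to0$, so $y\in Z$. Hence $O_z$ meets $U$.

**Step 2.** *Given $x\in M$ and a neighbourhood $U_0$ of $x$, there is a smooth invariant $\lambda\ge0$ with $\lambda(x)>0$ and $\operatorname{supp}\lambda\subset GU_0$.*

Take $S=M^j\ni x$, and choose $R$ as above with $B(x,2R)\subset U_0$. We first work in $G|_S$, using a transverse version of the convolution of Greene and Wu [GW].

Near $x$, the foliation of $S$ is given by a Riemannian submersion $\varpi:D\to X$ with connected fibres. Choose $\delta>0$ so that $\overline B_S(x,5\delta)$ is compact and lies in $D\cap B(x,R)$, and so that the injectivity radius of $X$ exceeds $2\delta$ on its image. Let $\Omega$ be the saturation of $B_S(x,\delta)$. For $y\in S':=B_S(x,3\delta)$, put
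$$\psi(y)=\int_{\nu_y\cap T_yS}\bar\kappa(|w|^2/\delta^2)\,\mathbf 1_\Omega(\exp^S w)\,dw .$$

This equals the corresponding integral over $T_{\varpi(y)}X$, with $\varpi(\Omega\cap D)$ in place of $\Omega$. After the change of variables $\exp^X$, it is the integral of a smooth kernel over that fixed set. So $\psi$ is smooth. Clearly $\psi(x)>0$. By Lemma 3.1 for $G|_S$, the function $\psi$ is invariant under $G|_{S'}$.

If $\psi(y)\ne0$, a horizontal geodesic of $S$ of length less than $\delta$ joins a point of $\Omega$ to $y$. Transport it so that it starts in $B_S(x,\delta)$. This shows that $O_y$ meets $B_S(x,2\delta)$.

On the tube $U$ over $S'$, put $\lambda=(\psi\circ p)\,\bar\kappa(4r^2/R^2)$. It is invariant by Lemma 4.1, so it extends to $GU$. By transport, it vanishes outside $GK$, where
$$K=\{\exp w:\ w\in N_yS,\ y\in\overline B_S(x,2\delta),\ |w|\le R/2\}$$
is a compact subset of $U$. By Step 1, extension by zero gives the required function on $M$.

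**Step 3.** Choose countably many such functions $\lambda_n$, rescaled so that the sets $\{\lambda_n>1\}$ cover $M$. Arrange that $\operatorname{supp}\lambda_n\subset GU_n$, with $U_n$ relatively compact and contained in a member of the cover. Put
$$\mu_n=\kappa(\lambda_n)\prod_{m<n}\bar\kappa(\lambda_m),\qquad h=\sum_n n\mu_n .$$
On $\{\lambda_N>1\}$ we have $\mu_n=0$ for $n>N$, and $\sum_n\mu_n=1$.

If $h(x)\le c$, then $\mu_n(x)\neq0$ for some $n\le c$. So $\{h\le c\}$ is the saturation of its intersection with the compact set $\bigcup_{n\le c}\overline{U_n}$. $\square$

## 5. The metric on one blow-up

Let $S$ be a closed saturated submanifold of codimension at least $2$ on which the orbit dimension is constant. We identify $\tilde G_k\setminus E_k$ with $G_k\setminus S_k$.

### Polar coordinates

The normal exponential map of $S_k$ and a local orthonormal frame of $NS_k$ give local coordinates $(y,u)\in S_k\times\mathbb R^n$ on $G_k$. Write $u=\tau\omega$, with $\tau\in\mathbb R$ and $\omega$ in an open unit hemisphere. Then $(y,\omega,\tau)$ are coordinates on $\tilde G_k$, and $E_k=\{\tau=0\}$.

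Let $\mathcal V\subset TE_k$ be the tangent bundle to the fibres of $E_k\to S_k$, with the round metric. Using the gradient on the unit sphere, we have
$$\partial_{u_i}=\omega_i\partial_\tau+\tau^{-1}\operatorname{grad}\omega_i .$$
This has two consequences.

- **(P1)** A vector field tangent to $S_k$ lifts to a smooth vector field tangent to $E_k$, since its $u$-components are divisible by $\tau$.
- **(P2)** The coform $\tau^2q_k$ extends smoothly across $E_k$, where it equals $\|\xi\|_{\mathcal V}^2$.

Call a coform $B$ on $G_k$ *liftable* if its restriction to $G_k\setminus S_k$ extends to a coform $\tilde B$ on $\tilde G_k$ with $\tilde B(d\tau)=0$ along $E_k$. In that case, along $E_k$ the value $\tilde B(\xi)$ depends only on $\xi|_{TE_k}$. By continuity, $\tilde B(\pi^*\zeta)=B(\zeta)$.

By (P1), a coform is liftable if it is locally a quadratic expression, with smooth coefficients, in vector fields tangent to $S_k$.

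### The tangential term

**Lemma 5.1.** *There is a liftable simplicial coform $Q^\top\le q^\top$ such that:*

1. *over $S$, we have $Q^\top(\zeta)=0$ only if $\zeta|_F=0$;*
2. *$Q_0^\top(\zeta)=a_0(\rho^*\zeta)$ for a smooth nonnegative quadratic form $a_0$ on $A^*$ that is positive definite over $S$.*

*If $G$ is proper, we can also arrange that $Q^\top=q^\top$ over $S$.*

*Proof.* In general, take $Q^\top=L$ from Lemma 2.1. It is liftable because the images of the $\rho_i$ are tangent to $S_k$.

The last assertion is needed only for Theorem A(d). For it we adapt the averaging of [dHF]. A proper groupoid has a normalized Haar system: a smooth right-invariant family of probability densities on the source fibres, on whose support $s$ is proper.

Let $\partial:G_{k+1}\to G_k$ forget the last vertex. Any vertex of $z$ identifies $\partial^{-1}(z)$ with a source fibre. By right invariance, the resulting measure $m_z$ on $\partial^{-1}(z)$ does not depend on the vertex.

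Choose a subbundle $C\subset A$ over a neighbourhood of $S$, such that $\rho|_C$ is injective and $\rho(C_x)=T_xO_x$ for $x\in S$. Choose a smooth $b:M\to[0,1]$ supported in this neighbourhood and equal to $1$ on $S$. On $G_{k+1}$, let $D=dv_{k+1}^{-1}(\rho C)\subset F$. Define
$$Q_k^\top(\zeta)=\int_{\partial^{-1}(z)}(b\circ v_{k+1})\,\|\partial^*\zeta\|_D^2\;dm_z,\qquad \zeta\in T_z^*G_k .$$

A face map $G_k\to G_l$ extends to a face map $G_{k+1}\to G_{l+1}$ that keeps the last vertex. This extension preserves the measures, and its differential restricts to a linear Riemannian submersion $D\to D$. So $Q^\top$ is simplicial.

The integrand is at most $\|\partial^*\zeta\|_F^2=\|\zeta\|_F^2$, with equality over $S$. This gives $Q^\top\le q^\top$, equality over $S$, and assertion 1.

Sections of $D$ are tangent to $S_{k+1}$, so the coform $(b\circ v_{k+1})\|\cdot\|_D^2$ is liftable. Since $\tilde G_{k+1}=G_{k+1}\times_{G_k}\tilde G_k$, integrating its lift shows that $Q_k^\top$ is liftable.

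Finally, for $k=0$ we have $D=\rho_0(A)\oplus\rho_1(C)\cong A\oplus C$, and $\partial^*\zeta|_D=(\rho^*\zeta,0)$. So assertion 2 holds with $a_0(\alpha)=\int(b\circ v_1)\|(\alpha,0)\|_D^2\,dm_x$. $\square$

### The normal term and the new metric

Cover $M$ by collars and by $M\setminus S$, and take $\mu_n$ and $h$ from Lemma 4.3. If $\mu_n$ is assigned to the collar $(V_n,r_n,\beta_n)$, put $H_n=(\ker\beta_n)^\perp$ on each level. Over $V_n\setminus S$, define
$$B_n(\xi)=\xi(\nabla r_n)^2+\|\xi\|_{H_n}^2 .$$
If $\mu_n$ is assigned to $M\setminus S$, put $B_n=0$ and $r_n=1$. Set
$$Q^\perp=\sum_n\mu_nB_n,\qquad f=\sum_n\mu_nr_n^2 .$$

Face maps send $\nabla r_n$ to $\nabla r_n$, and they send $H_n$ isometrically onto $H_n$. So $Q^\perp$ is simplicial over $M\setminus S$. Basic tensors vanish on $F$, so $\nabla r_n$ and $H_n$ lie in $\nu$. Together with (C2), this gives $Q^\perp\le q^\perp$.

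The function $f$ is smooth and invariant, and it vanishes exactly on $S$. By (C1), near $E_k$ we have
$$f=\tau^2,\qquad Q^\perp(\xi)=\xi(\partial_\tau)^2+\sum_n\mu_n\|\xi\|_{H_n}^2 .\tag{2}$$
By (C3), the last sum is liftable, and along $S_k$ it equals $\|\cdot\|_{\nu\cap TS_k}^2$.

For any smooth function $e:\mathbb R\to[1,\infty)$, define
$$\chi=\kappa\big(e(h)f\big),\qquad \tilde q^{\,e}=\chi q+(1-\chi)(Q^\perp+Q^\top).\tag{3}$$

**Proposition 5.2.** *Formula (3) extends to the dual of a simplicial metric $\tilde\eta^e$ on $\tilde G$, and*
$$\pi^*\eta\le\tilde\eta^e\le\tilde\eta^1,$$
*where $\tilde\eta^1$ corresponds to $e\equiv1$. We have $\tilde\eta^e=\pi^*\eta$ wherever $\chi=1$. The new metric is relatively complete, and it is complete if $\eta$ is. If $Q^\top=q^\top$ over $S$, then every $E_k\to S_k$ is a Riemannian submersion.*

*Proof.* Off $E_k$ we have $\chi>0$, so (3) is positive definite there. It is also simplicial there. Since $Q^\perp+Q^\top\le q$, it is at most $q$ and it increases with $\chi$. This gives the inequalities off $E_k$.

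Near $E_k$ we have $\chi=e(h)\tau^2$. By (P2), (2) and Lemma 5.1, formula (3) extends smoothly. Along $E_k$ it equals
$$e(h)\|\xi\|_{\mathcal V}^2+\xi(\partial_\tau)^2+\tilde B(\xi),\tag{4}$$
where $B$ is liftable and, along $S_k$,
$$B(\zeta)=\|\zeta\|_{\nu\cap TS_k}^2+Q^\top(\zeta).$$

Suppose that (4) vanishes. Then $\xi|_{\mathcal V}=0$, so $\xi$ agrees on $TE_k$ with some $\pi^*\zeta$, and $B(\zeta)=\tilde B(\xi)=0$. Since $TS_k=F\oplus(\nu\cap TS_k)$, the covector $\zeta$ vanishes on $TS_k$. Hence $\xi$ vanishes on $TE_k$. As also $\xi(\partial_\tau)=0$, we get $\xi=0$.

So the extension is positive definite. It is simplicial, and satisfies the inequalities, by continuity.

A path of finite length in $\tilde G$ projects to a path of finite length in $G$. If the projection converges, the path stays in a compact set because $\pi_1$ is proper, and so it converges too. This proves both completeness assertions.

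Finally, (4) shows that $\partial_\tau$ is a unit normal to $E_k$, and that the dual of the induced metric on $E_k$ is $e(h)\|\cdot\|_{\mathcal V}^2+\tilde B$. On $\pi^*\zeta$ this takes the value $B(\zeta)$. If $Q^\top=q^\top$ over $S$, then $B(\zeta)=\|\zeta\|_{TS_k}^2$, which is the Riemannian submersion condition. $\square$

### Morita equivalence

Let $M\xleftarrow{\alpha}P\xrightarrow{\alpha'}M'$ be a Riemannian Morita equivalence between relatively complete groupoids $G$ and $G'$. Let $S'\subset M'$ correspond to $S$, so that $S_P:=\alpha^{-1}(S)=\alpha'^{-1}(S')$. The blow-up of $P$ along $S_P$ is
$$\tilde P=P\times_M\tilde M=\tilde M'\times_{M'}P .$$
Its two projections are pullbacks of the principal bundles $\alpha$ and $\alpha'$. So it is a principal bibundle between $\tilde G$ and $\tilde G'$.

Basic tensors on $M$ and $M'$ correspond bijectively through the equation $\alpha^*\beta=\alpha'^*\beta'$. Transfer the collars, the $\mu_n$ and $h$ to $M'$ in this way. The transferred collars are collars, by the observation in Section 4. The sublevel sets of $h'$ are saturations of compact sets, because every compact subset of $M$ is the image of a compact subset of $P$. Choose $Q'^\top$ for $G'$ by Lemma 5.1.

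**Proposition 5.3.** *With these data and the same function $e$ on both sides, $\tilde P$ has a metric that makes it a Riemannian Morita equivalence.*

*Proof.* Let $\rho_P$ and $\rho_P'$ be the infinitesimal actions on $P$. Their images span the common preimage $F$ of the tangent spaces to the orbits in $M$ and $M'$. Put
$$Q_P^\top(\xi)=a_0(\rho_P^*\xi)+a_0'(\rho_P'^*\xi).$$
This coform is liftable. Along $S_P$ it vanishes only if $\xi|_F=0$. Since $d\alpha\circ\rho_P'=0$, Lemma 5.1 gives $Q_P^\top(\alpha^*\zeta)=Q_0^\top(\zeta)$. The same holds for $\alpha'$.

Define $Q_P^\perp$ and $\chi$ from the pulled-back data, and define $\tilde q_P$ by (3). The argument with (4) shows that $\tilde q_P$ is smooth and positive definite on $\tilde P$; that argument did not use $Q^\top\le q^\top$.

Each term of (3) is compatible with $\alpha$ and $\alpha'$ off the divisor. By continuity, both moment maps of $\tilde P$ are Riemannian submersions. $\square$

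## 6. Distances

We treat the nerve and the orbit space together. Let $Y$ be either $G_k$ with equality as equivalence relation, or $M$ with the orbit relation. Define $\tilde Y$ in the same way from $\tilde G$. In the first case a chain is just a path. Let $Y^\circ$ be the common dense open subset of $Y$ and $\tilde Y$ lying over $M\setminus S$.

For $y,y'\in\tilde Y$, let $d_e(y,y')$ be the chain distance for $\tilde\eta^e$. Let $d(y,y')$ be the chain distance for $\eta$ between $\pi y$ and $\pi y'$. Proposition 5.2 gives
$$d\le d_e\le d_1 .$$
The phrase "for large $e$" means for all $e$ that are pointwise above some fixed smooth function. We use two facts.

**(D1)** *For $y,y'\in Y^\circ$, the distance $d(y,y')$ can be computed using chains in $Y^\circ$.* Indeed, each jump of a chain is given by an arrow. Move this arrow slightly off $S_1$ and extend the adjacent paths accordingly. Then perturb the paths, with fixed endpoints, off the centre. This is possible because the centre has codimension at least $2$.

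**(D2)** *Let $C\subset M$, and suppose that $f$ has a positive lower bound on each set $C\cap\{h\le c\}$. Then for large $e$ we have $\chi=1$ on $C$.* This is immediate from (3). Chains lying over $C$ then have the same length for $\eta$ and for $\tilde\eta^e$.

**Proposition 6.1.** *Let $\delta>0$. For large $e$, the inequality $d_e\le d+5\delta$ holds:*

1. *on any given compact subset of $\tilde Y$;*
2. *on all of $\tilde Y$, if $Y=M$ with the orbit relation, or if $s$ is proper.*

*Proof.* For assertion 1, choose a finite subset of $Y^\circ$ that comes within $d_1$-distance $\delta$ of every point of the compact set. Join each pair of its points at finite $d$-distance by a chain in $Y^\circ$ that is minimal up to $\delta$. By (D2), these finitely many chains keep their lengths for large $e$. The triangle inequality gives the claim.

In assertion 2, each set $\{h\le c\}\subset\tilde Y$ is the saturation of a compact set for the relevant equivalence relation. If $s$ is proper, it is itself compact. In either case it is totally bounded for $d_1$.

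*A locally finite cover.* The function $|\nabla h|$, computed with $\eta$, is invariant and continuous. So it is bounded on sublevel sets of $h$. Hence for each integer $m\ge1$ there is $\ell(m)>0$ with the following property: $h$ changes by less than $1$ along any chain of $\eta$-length at most $7\ell(m)$ that starts in the shell $\{m\le h<m+1\}$.

Cover this shell by finitely many open $d_1$-balls of radius $\ell(m)$ centred in it. Enumerate all these balls, for all $m$, as $U_n$, with centres $y_n$ and radii $\ell_n$. Let $\overline U_n$ be the corresponding closed balls. On $\overline U_n$ we have $|h-h(y_n)|<1$. So each shell meets finitely many $\overline U_n$, and each $\overline U_n$ meets finitely many shells.

*A network of chains.* Put $\delta_n=\min(\ell_n,2^{-n}\delta)$. By total boundedness and density, there is a map $\sigma:\tilde Y\to Y^\circ$ that takes finitely many values on each shell and satisfies
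$$d_1(y,\sigma y)<\delta_n\quad\text{whenever }y\in\overline U_n .$$

For each $n$ and each pair $z,z'$ in the finite set $\sigma(\overline U_n)$, use (D1) to choose a chain in $Y^\circ$ from $z$ to $z'$ of length less than $d(z,z')+\delta_n$. This length is less than $5\ell_n$, and $d(y_n,z)<2\ell_n$. Hence $h>h(y_n)-1$ along the chain.

Therefore each sublevel set of $h$ meets only finitely many of the chosen chains. By (D2), all of them keep their lengths for large $e$. For such $e$,
$$d_e(\sigma y,\sigma y')\le d(y,y')+3\delta_n\qquad(y,y'\in\overline U_n).\tag{5}$$

*Using each ball once.* Take a chain in $Y^\circ$ from $y$ to $y'$, of $\eta$-length $\Lambda$. Parametrize it as a $d_1$-continuous map $\gamma$ on $[0,1]$. Put $t_0=0$. If $t_{i-1}<1$, choose $n_i$ with $\gamma(t_{i-1})\in U_{n_i}$, and let $t_i>t_{i-1}$ be the last time at which $\gamma$ lies in $\overline U_{n_i}$.

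The indices $n_i$ are distinct. Since $h$ is bounded on $\gamma$, only finitely many balls meet $\gamma$. So $t_N=1$ for some $N$. Apply (5) to each pair $\gamma(t_{i-1}),\gamma(t_i)$ and add. This gives
$$d_e(y,y')\le\delta_{n_1}+\delta_{n_N}+\Lambda+3\sum_n\delta_n\le\Lambda+5\delta .$$
By (D1) the claim holds on $Y^\circ$. It extends to $\tilde Y$ by density, since $d$ and $d_e$ are bounded by $d_1$. $\square$

## 7. Proofs of the main results

**Proof of Theorem A.** Consider the first centre $S\subset\Sigma$ from Proposition 3.3, and give the blow-up the metric (3).

Each set $(M\setminus W)\cap\{h\le c\}$ is the saturation of a compact set disjoint from $S$. So (D2) gives $\chi=1$ on $M\setminus W$ for large $e$. Now Proposition 5.2 gives (a) for this blow-up, and Proposition 6.1 gives (b) and (c). If $G$ is proper, the second choice in Lemma 5.1 gives (d). There are finitely many requirements on $e$. Each holds for large $e$, so they can be met together.

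The blow-up is again relatively complete, so we can repeat the argument with the preimages of $W$ and of the $K_k$. The least orbit dimension on the singular set increases at each step, so there are at most $\dim M$ steps. The errors add, and we allow an error of $\varepsilon/(1+\dim M)$ at each step.

For (e), corresponding orbits of Morita equivalent groupoids have the same codimension. So the singular sets and the centres correspond at every step. Apply Proposition 5.3 at each step, with $e$ large enough for both groupoids. $\square$

**Proof of Corollary B.** Apply Theorem A with $\varepsilon=1/j$, with $k_0=j$, and with compact sets exhausting each $G_k$. Properness, source-properness and compactness of the base pass to $\widehat G$. A proper groupoid with compact base is source-proper. This proves assertion 1 and the first part of assertion 2.

If $\eta_1$ is complete, so is every $\eta_k$. For $k=0$ this holds because $s$ is a surjective Riemannian submersion. For $k\ge1$ it holds because $G_k\to G^k$ is a closed Lipschitz embedding. Closed balls in $G_k$ are therefore compact, and (a) and (c) give pointed convergence.

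Assertion 3 follows from (b), since the orbit space of a regular proper Riemannian groupoid is a Riemannian orbifold, as in [PTW, §7.1]. $\square$

**Remark (2-metrics).** In [dHF] a Riemannian groupoid carries only $\eta_0,\eta_1,\eta_2$. Suppose more generally that the metrics are given up to a level $n\ge2$.

Doubling only the vertex $i$ in the proof of Lemma 2.1 gives $a(\rho_i^*\xi)\le q_k(\xi)$ for $k<n$. Hence $L_k/n\le q_k^\top$ for $k<n$. The constructions in Sections 3 and 4 use only $\eta_0$ and $\eta_1$.

With $Q^\top=L/n$, formula (3) therefore gives compatible metrics on $\widehat G$ up to level $n$. Assertions (a), (b), (c) and (e) hold, with the Lipschitz and distance estimates restricted to $k<n$. In particular, a relatively complete 2-metric on $G$ yields a 2-metric on $\widehat G$.

## 8. Two counterexamples

### Relative completeness cannot be dropped

The torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$ acts on $V=\mathbb C^2$ by rotations and on $V'=\mathbb R^2\times\mathbb T$ by translations. Using polar coordinates on $V$, both spaces contain a copy of $\Omega=(0,\infty)^2\times\mathbb T$.

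Let $M=V\sqcup V'$. An arrow $x\to y$ is an element $u\in\mathbb T$ such that $ux$ and $y$ are equal, or are the two copies of one point of $\Omega$. This defines a Hausdorff Lie groupoid
$$G=\mathbb T\times(V\sqcup V'\sqcup\Omega\sqcup\Omega).$$

A $k$-simplex over the copies of $\Omega$ is described by radii $(r_1,r_2)$, angles $\theta^0,\dots,\theta^k\in\mathbb T$, and the set $J$ of vertices that lie in $V$. Put
$$q_k=\sum_{i=1}^2\Big(\partial_{r_i}^2+\sum_{j=0}^k\partial_{\theta_i^j}^2+r_i^{-2}\Big(\sum_{j\in J}\partial_{\theta_i^j}\Big)^2\Big).$$
This is positive definite and simplicial. For $J=\emptyset$ it extends to the flat metric on $\mathbb R^2\times\mathbb T^{k+1}$. For $J=\{0,\dots,k\}$ it extends to the quotient of the flat metric on $(\mathbb T^{k+1}\times\mathbb C^2)/\mathbb T$. All other simplices lie over $\Omega$. So $G$ is a Riemannian groupoid, and $\eta_0$ is even complete.

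The canonical desingularization blows up $0\in V$ and then the strict transforms of the two complex axes. It leaves $V'$ unchanged.

Suppose that $\widehat G$ had a simplicial metric. The function $\varphi=r_2/r_1$ is invariant, so $|d\varphi|$ would agree on the two copies of $\Omega$. Consider the points $((r,r),0)$ as $r\to0$. In the blown-up $V$ they converge to a point where $\varphi$ is smooth, so $|d\varphi|$ stays bounded. In $V'$ they also converge, but $d\varphi=(dr_2-dr_1)/r$ is unbounded there. This is a contradiction, so **$\widehat G$ has no simplicial metric.**

### Part (d) and the global form of (c) fail without properness

Let $\mathbb R$ act on $\mathbb C$ by rotations, and put $G=\mathbb R\ltimes\mathbb C$. Then $G_k=(\mathbb R^{k+1}\times\mathbb C)/\mathbb R$, where $(u_0,\dots,u_k,z)$ has vertices $e^{iu_j}z$. Covectors are tuples $(\xi_0,\dots,\xi_k,\zeta)$ with $\sum_j\xi_j=\zeta(iz)$.

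Put $r=|z|$ and $\psi_r(u)=(1-\cos ru)/r^2$. This function is smooth in $(z,u)$. Define
$$q_k=|\zeta|^2+\sum_j\xi_j^2-\sum_{j,l}\xi_j\xi_l\,\psi_r(u_j-u_l).$$
It is smooth and simplicial. It is positive definite, because
$$q_k=\begin{cases}\zeta(\partial_r)^2+\sum_j\xi_j^2+r^{-2}\big|\sum_j\xi_je^{iru_j}\big|^2,&z\ne0,\\[2pt] |\zeta|^2+\sum_j\xi_j^2+\big(\sum_j\xi_ju_j\big)^2,&z=0.\end{cases}$$

On $G_1$, the function $u=u_1-u_0$ satisfies
$$|du|^2=2+2\psi_r(u)\le2+u^2 .$$
Also $|dr|=1$ off the origin. So $\eta_1$ is complete. The centre is $S=\{0\}$, and the metric induced on $S_1=\mathbb R$ is $du^2/(2+u^2)$.

The desingularization $\widehat M$ is a Möbius band. On it the form $\vartheta=d\arg z$ is smooth, and on $\widehat G$ we have $du=t^*\vartheta-s^*\vartheta$. For every simplicial metric on $\widehat G$, the norm $|du|$ is therefore bounded over the compact set $\{r\le1\}$.

If $E_1\to S_1$ were a Riemannian submersion, we would have $|du|^2\ge2+u^2$ along $E_1$. So **(d) fails for every simplicial metric on $\widehat G$.**

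If the metric satisfies (a), then also $|du|^2\le6$ over $\{r\ge1\}$. So $u$ is Lipschitz on $\widehat G$, and distances in $\widehat G$ grow at least linearly in $u$. Along $S_1$, distances in $G$ grow at most logarithmically in $u$. Hence **$\pi_1$ is not globally $\varepsilon$-isometric for any $\varepsilon$.**
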